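# Strongly singular convolutions on the Heisenberg group via van der Corput's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Choi's sharp $L^2$ theorems for strongly singular and oscillating convolution operators on the Heisenberg group, including the endpoints and necessity. The existing proof rests on the theory of oscillatory integral operators with degenerate canonical relations. We use instead an exact formula that expresses the operator norm through one-dimensional integrals. The exponents $1/2$, $1/3$ and $1/4$ then come from van der Corput's lemma. We also settle the two cases that Choi left open.

## 1. Results

Fix $n\ge1$ and a real number $a\neq0$. Let $\mathbb H=\mathbb R^{2n}\times\mathbb R$, with
$$(x,t)(y,s)=(x+y,\ t+s-2a\,x^TJy),\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$
For a distribution $K$, put $T_Kf=K*f$, and let $\|T_K\|\in[0,\infty]$ be its $L^2$ operator norm on test functions.

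Let $\rho=(|x|^4+t^2)^{1/4}$, and let $\chi\in C_c^\infty(\mathbb R)$ be real with $\chi(0)\ne0$. For $\alpha\in\mathbb R$ and $\beta>0$, consider
$$K_{\alpha,\beta}=\rho^{-2n-2-\alpha}e^{i\rho^{-\beta}}\chi(\rho),\qquad L_{\alpha,\beta}=\rho^{-2n-2+\alpha}e^{i\rho^{\beta}}\chi(1/\rho).$$
Fix $\theta\in C_c^\infty(\mathbb R)$ with $0\le\theta\le1$ and $\theta=1$ near $0$. As usual, the distribution $K_{\alpha,\beta}$ is the limit of $(1-\theta(\rho/\varepsilon))K_{\alpha,\beta}$ as $\varepsilon\to0$. The limit exists by repeated integration by parts in $\rho$.

For $p>-1$ put
$$C_p=\frac{p+2}{2}\Big(2p+5+\sqrt{(2p+5)^2-9}\Big).$$

**Theorem 1.** *Let $(K,p)$ be either $(K_{\alpha,\beta},\beta)$ or $(L_{\alpha,\beta},-\beta)$, and suppose that $p\ne-1,-2$. Put*
$$q=\begin{cases}2&\text{if } p>-1\text{ and }a^2<C_p,\ \text{ or if }p<-2,\\ 3&\text{if } p>-1\text{ and }a^2>C_p,\ \text{ or if }-2<p<-1,\\ 4&\text{if } p>-1\text{ and }a^2=C_p.\end{cases}$$
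*Then $T_K$ is bounded on $L^2(\mathbb H)$ if and only if $\alpha\le(n+1/q)\beta$.*

**Theorem 2.** *If $\beta=1$ or $\beta=2$, then $T_{L_{\alpha,\beta}}$ is bounded on $L^2(\mathbb H)$ if and only if $\alpha<n\beta$.*

### Previous work

For $K_{\alpha,\beta}$, Lyall [L] proved that $\alpha\le n\beta$ is sufficient and that $\alpha\le(n+\frac12)\beta$ is necessary. He used Erdélyi's uniform asymptotics for Laguerre functions. Laghi and Lyall [LL] obtained the sharp result for $a^2<C_\beta$ from Hörmander's theorem on nondegenerate oscillatory integral operators.

The remaining cases of Theorem 1 are due to Choi [C1, Theorems 1.1 and 1.2], [C2]. For $L_{\alpha,\beta}$ with $0<\beta<1$, the critical constant is printed there as $C_\beta$. It must be read as $C_{-\beta}$, which is the value given by the calculation in [C1, §4].

Choi's proof is the only one I know for the degenerate cases. It uses the Cotlar–Stein lemma, computes a mixed Hessian determinant of size $2n+1$, and checks the singularity types of both projections of the canonical relation. It then invokes the operator estimates of Pan–Sogge [PS] and Greenleaf–Seeger [GS]. The argument written in [C1] gives the upper bounds only. The cases in Theorem 2 are left open in [C1, C2].

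### What is new

The proof of Theorem 1 in §§2–5 uses none of this machinery, and no Laguerre asymptotics. It treats both kernels and all three values of $q$ together, and it includes necessity. Theorem 2, proved separately in §6, appears to be new.

The idea is to regard the kernel as a function of $w=(|x|^2,t)\in\mathbb R^2$, so that $\rho^2=|w|$, and to take its Fourier transform in that plane. This writes the operator as a superposition of twisted convolutions with Gaussians, whose eigenvalues are explicit.

Several ingredients are classical. Lemma 3 is a form of the diagonalization of radial convolutions [G] combined with Mehler's formula. We prove it using the Gaussian composition law of Howe's oscillator semigroup [Ho]. Müller and Seeger [MS] use a related superposition of Schrödinger operators for the wave equation. Lemma 6 is a standard principle from the theory of the Fourier algebra, going back to Eymard and Herz [E, He]. We prove both lemmas in full.

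### Tools

We use three textbook facts about scalar oscillatory integrals with smooth real phases. See [Hö, §7.7] and [So, §1.1] for the first, and [St, Ch. VIII, §1] for the other two.

**(S) Stationary phase.** Let $U\subset\mathbb R^d$ be open. Suppose that, for each value of a parameter $\xi$, the function $f(\cdot,\xi)$ has exactly one critical point $w(\xi)$ in $U$, and that it is nondegenerate. Then for $\eta\in C_c^\infty(U)$,
$$\int\eta(w)e^{i\lambda f(w,\xi)}dw=\lambda^{-d/2}e^{i\lambda f(w(\xi),\xi)}\big(c(\xi)\eta(w(\xi))+O(\lambda^{-1})\big),$$
where $c$ is smooth and nowhere zero. The error bound also holds for every $\xi$-derivative of the error. It is locally uniform in $\xi$ and uniform for $\eta$ in bounded subsets of $C_c^\infty(U)$.

**(V) Van der Corput's lemma.** Let $B\in C_c^\infty(\mathbb R)$ and $l\ge2$. If $|\Phi^{(l)}|\ge c>0$ on an interval containing $\operatorname{supp}B$, then $|\int Be^{i\lambda\Phi}|\lesssim_l(c\lambda)^{-1/l}\|B'\|_1$.

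**(V′) Its sharpness.** Let $B\in C_c^\infty(\mathbb R)$. Suppose that $\Phi'$ has just one zero $\sigma_0$ in $\operatorname{supp}B$, of order $l-1$, and that $B(\sigma_0)\ne0$. Then $\lambda^{1/l}|\int Be^{i\lambda\Phi}|$ has a positive limit as $\lambda\to\infty$.

## 2. An exact formula for the norm

For $F\in\mathcal S(\mathbb R^2)$, write $F^\sharp(x,t)=F(|x|^2,t)$ and $\widehat F(\xi)=\int F(w)e^{-iw\cdot\xi}dw$. For integers $k\ge0$ and real $\tau\ne0$, define
$$m[F](k,\tau)=\frac{\pi^{n-1}}2\int_{\mathbb R}\widehat F(\sigma,\tau)\,\frac{e^{i(2k+n)\arctan(\sigma/|a\tau|)}}{(\sigma^2+a^2\tau^2)^{n/2}}\,d\sigma. \tag{1}$$
A change of variables gives
$$m[F](k,\tau)=m[R^{n+1}F(R\,\cdot)](k,R\tau),\qquad R>0. \tag{2}$$

**Lemma 3.** $\displaystyle\|T_{F^\sharp}\|=\sup_{k\ge0,\ \tau\neq0}|m[F](k,\tau)|$.

*Proof.* Let $K=F^\sharp$ and $K^\tau(x)=\int K(x,t)e^{-i\tau t}dt$. The Fourier transform in $t$ turns $T_K$ into the family of operators $W_\tau[K^\tau]$ on $L^2(\mathbb R^{2n})$, where
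$$W_\tau[h]f(x)=\int h(x-y)e^{2ia\tau x^TJy}f(y)\,dy,\qquad\|W_\tau[h]\|\le\|h\|_1.$$
The family is strongly continuous in $\tau$, so the essential supremum of its norms equals their supremum. By Plancherel's theorem,
$$\|T_K\|=\sup_{\tau\in\mathbb R}\|W_\tau[K^\tau]\|=\sup_{\tau\ne0}\|W_\tau[K^\tau]\|. \tag{3}$$

Fix $\tau\ne0$. Put $b=|a\tau|$ and $G_z=W_\tau[e^{-z|x|^2}]$ for $\operatorname{Re}z>0$. Then $G_z^*=G_{\bar z}$. The Gaussian integral
$$\int e^{-z|x-v|^2-z'|v|^2+2ia\tau x^TJv}dv=\Big(\frac\pi{z+z'}\Big)^ne^{-z''|x|^2},\qquad z''=\frac{zz'+b^2}{z+z'},$$
shows that $G_zG_{z'}=(\pi/(z+z'))^nG_{z''}$. Note that $z''\pm b=(z\pm b)(z'\pm b)/(z+z')$. Hence
$$U(r)=\Big(\frac{z+b}\pi\Big)^nG_z,\qquad r=\frac{z-b}{z+b},$$
is a holomorphic family on $|r|<1$ satisfying
$$U(r)U(r')=U(rr'),\qquad U(r)^*=U(\bar r).$$

Write $U(r)=\sum_{k\ge0}r^k\Pi_k$. Comparing coefficients in these two identities shows that the $\Pi_k$ are mutually orthogonal self-adjoint projections. They have continuous integral kernels. None is zero, because the kernel of $U(r)$ equals $(2b/\pi)^n(1-r)^{-n}$ on the diagonal, and every Taylor coefficient of this function is positive.

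Thus $G_z$ acts on the range of $\Pi_k$ as the scalar $\pi^n(z-b)^k(z+b)^{-k-n}$, whose modulus is at most $(\pi/b)^n$. It vanishes on the orthogonal complement of all these ranges. By Fourier inversion,
$$e^{-\varepsilon|x|^2}K^\tau(x)=\frac1{2\pi}\int\widehat F(\sigma,\tau)\,e^{-(\varepsilon-i\sigma)|x|^2}d\sigma .$$
Apply $W_\tau$ and let $\varepsilon\downarrow0$. The operators on the left converge in norm. By dominated convergence, $W_\tau[K^\tau]$ acts on the range of $\Pi_k$ as
$$(-1)^k\frac{\pi^{n-1}}2\int\widehat F(\sigma,\tau)\frac{(b+i\sigma)^k}{(b-i\sigma)^{k+n}}\,d\sigma=(-1)^km[F](k,\tau).$$
It also vanishes on the orthogonal complement of these ranges. Now use (3). ∎

## 3. One scale

Let $p\ne0$, and put
$$\gamma=-p/2,\qquad\phi(w)=|w|^\gamma/\gamma\quad(w\in\mathbb R^2\setminus\{0\}).$$
We study $f_\lambda=\eta e^{i\lambda\phi}$, where $\eta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $\lambda$ is bounded below by a fixed positive number. All upper bounds in this section are uniform in $k$ and $\tau$, and for $\eta$ in bounded subsets of $C_c^\infty(\mathbb R^2\setminus\{0\})$. The exponent $M$ is arbitrarily large.

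### Reduction to a scalar phase

Choose $\zeta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ equal to $1$ near $\nabla\phi(\operatorname{supp}\eta)$, and let $\Omega=\operatorname{supp}\zeta$. We have
$$\widehat{f_\lambda}(\lambda\xi)=\int\eta(w)e^{i\lambda(\phi(w)-w\cdot\xi)}dw.$$
For $\xi\in\operatorname{supp}(1-\zeta)$, the gradient of the phase has size $\gtrsim1+|\xi|$ on $\operatorname{supp}\eta$. Define $S_\lambda$ by $\widehat{S_\lambda}(\lambda\xi)=(1-\zeta(\xi))\widehat{f_\lambda}(\lambda\xi)$. Integration by parts shows that every Schwartz seminorm of $S_\lambda$ is $O(\lambda^{-M})$. By Lemma 3, $|m[S_\lambda]|\le\|S_\lambda^\sharp\|_1=O(\lambda^{-M})$. Therefore
$$m[f_\lambda](k,\lambda\tau)=\frac{\pi^{n-1}}{2\lambda^{n-1}}\int\zeta(\sigma,\tau)\widehat{f_\lambda}(\lambda\sigma,\lambda\tau)\frac{e^{i(2k+n)\arctan(\sigma/|a\tau|)}}{(\sigma^2+a^2\tau^2)^{n/2}}d\sigma+O(\lambda^{-M}). \tag{4}$$

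Now assume $p\ne-2$, that is, $\gamma\neq1$, and put
$$\delta=\frac\gamma{\gamma-1}=\frac p{p+2}.$$
The map $\nabla\phi(w)=|w|^{\gamma-2}w$ is a diffeomorphism of $\mathbb R^2\setminus\{0\}$, with inverse $w(\xi)=|\xi|^{\delta-2}\xi$. So $\phi(w)-w\cdot\xi$ has the single critical point $w(\xi)$. It is nondegenerate, and the critical value is $-|\xi|^\delta/\delta$. Inserting (S) with $d=2$ into (4) gives
$$m[f_\lambda](k,\lambda\tau)=\lambda^{-n}\int B_\lambda(\sigma,\tau)e^{i\lambda\Phi(\sigma)}d\sigma+O(\lambda^{-M}), \tag{5}$$
where
$$\Phi(\sigma)=\frac{2k+n}\lambda\arctan\frac\sigma{|a\tau|}-\frac{(\sigma^2+\tau^2)^{\delta/2}}\delta .$$
The amplitudes $B_\lambda$ are independent of $k$, supported in $\Omega$, and bounded in $C^\infty$. Moreover $B_\lambda=B+O(\lambda^{-1})$, where $B(\xi)$ is $\eta(w(\xi))$ times a smooth nonvanishing function.

Differentiating the phase, we get
$$\Phi'(\sigma)=\frac{E-g(\sigma,\tau)}{\sigma^2+a^2\tau^2}, \tag{6}$$
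where
$$E=\frac{(2k+n)|a\tau|}\lambda,\qquad g(\sigma,\tau)=\sigma(\sigma^2+a^2\tau^2)(\sigma^2+\tau^2)^{\delta/2-1}.$$
The right side of (6) is smooth in $(\sigma,\tau,E)\in(\mathbb R^2\setminus\{0\})\times\mathbb R$, including at $\tau=0$. Uniformity in $k$ and $\tau$ will therefore follow from compactness.

**Lemma 4.** *Let $p\ne-1,-2$. The largest order to which $\partial_\sigma g$ vanishes, as a function of $\sigma$, at a point $(\sigma,\tau)\ne(0,0)$ is $q-2$. This order is attained at a point with $\sigma,\tau>0$.*

*Proof.* By the product rule,
$$\begin{aligned}(\sigma^2+\tau^2)^{2-\delta/2}\,\partial_\sigma g&=(3\sigma^2+a^2\tau^2)(\sigma^2+\tau^2)+(\delta-2)\sigma^2(\sigma^2+a^2\tau^2)\\&=\frac{2(p+1)\sigma^4+(3(p+2)-2a^2)\sigma^2\tau^2+(p+2)a^2\tau^4}{p+2}.\end{aligned}$$
This does not vanish on the axes away from the origin. So we need only find the multiplicities of the positive roots of
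$$Q(y)=2(p+1)y^2+(3(p+2)-2a^2)y+(p+2)a^2 .$$
This is the quadratic that arises from the Hessian determinant in [LL, C1].

If $p<-2$, all coefficients are negative, so there is no positive root. If $-2<p<-1$, the outer coefficients have opposite signs, so there is exactly one positive root, and it is simple.

If $p>-1$, the outer coefficients are positive. Positive roots then exist exactly when $a^2>\frac32(p+2)$ and the discriminant
$$\Delta=4a^4-4(p+2)(2p+5)a^2+9(p+2)^2$$
is nonnegative. As a quadratic in $a^2$, $\Delta$ is negative at $\frac32(p+2)$ and has larger root $C_p$. So $Q$ has no positive root if $a^2<C_p$, a double one if $a^2=C_p$, and two simple ones if $a^2>C_p$. ∎

**Proposition 5.** *Let $p\ne-1,-2$.*

*(a) There is $A\geq 2$ such that $|m[f_\lambda](k,\lambda\tau)|\lesssim\lambda^{-M}$ whenever $\max(|\tau|,E)\notin[1/A,A]$.*

*(b) In all cases, $|m[f_\lambda](k,\lambda\tau)|\lesssim\lambda^{-n-1/q}$.*

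*(c) For a suitable $\eta$, we have $\sup|m[f_\lambda]|\gtrsim\lambda^{-n-1/q}$ along a sequence $\lambda\to\infty$.*

*Proof.* (a) Since $g(\sigma,0)\ne0$ for $\sigma\ne0$, we can choose $A$ so that $2/A\le\max(|\tau|,|g|)\le A/2$ on the compact set $\Omega$. If $\max(|\tau|,E)\notin[1/A,A]$ and $(\sigma,\tau)\in\Omega$, then
$$|E-g|\ge\big|\max(|\tau|,E)-\max(|\tau|,|g|)\big|\ge1/A.$$
By (6), $1/\Phi'$ and each of its $\sigma$-derivatives are then uniformly bounded on the support of the amplitude. Integrate by parts repeatedly in (5).

(b) By (a), we may assume $E\le A$. By (6) and Lemma 4, $\Phi'$ vanishes in $\sigma$ to order at most $q-1$ at every point of the compact set $\Omega\times[0,A]$. Cover this set by finitely many open boxes, on each of which some $|\Phi^{(l)}|$ with $1\le l\le q$ is bounded below. Insert a subordinate smooth partition of unity into the integral in (5). Each resulting integral is $O(\lambda^{-1/l})$, by (V) if $l\ge2$ and by integration by parts if $l=1$.

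(c) Let $\xi_0=(\sigma_0,\tau_0)$ be a point given by the last sentence of Lemma 4. Then $g(\xi_0)>0$. Take
$$\tau=\tau_0,\qquad\lambda=\frac{(2k+n)|a|\tau_0}{g(\xi_0)},\qquad k\to\infty .$$
Then $E=g(\xi_0)$, the phase $\Phi$ is independent of $k$, and $\Phi'$ has a zero of order exactly $q-1$ at $\sigma_0$. Choose $\eta$ with $\eta(w(\xi_0))\ne0$, and with support so small that $\Phi'$ has no other zero on $\operatorname{supp}B(\cdot,\tau_0)$. The claim follows from (5), (V′) and $B_\lambda=B+O(\lambda^{-1})$. ∎

## 4. Sufficiency in Theorem 1

Put $\nu=\alpha/\beta$. Conjugating a kernel does not change the operator norm, so when $p>0$ we replace $K$ by $\overline K$. In both cases $K=F^\sharp$ away from the origin, where
$$F(w)=|w|^{\gamma\nu-n-1}\chi(|w|^{-\gamma/\beta})\,e^{i|\gamma|\phi(w)}.$$
For $\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $R>0$, let $F_R=\psi(\cdot/R)F$. By (2),
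$$m[F_R](k,\tau)=R^{\gamma\nu}\,m[\eta_Re^{i\lambda\phi}](k,\lambda\tau_R), \tag{7}$$
where
$$\lambda=|\gamma|R^\gamma,\qquad\tau_R=R\tau/\lambda,\qquad\eta_R(w)=\psi(w)|w|^{\gamma\nu-n-1}\chi(|Rw|^{-\gamma/\beta}).$$
The functions $\eta_R$ vanish unless $R^\gamma\ge c$, for some $c>0$. They form a bounded subset of $C_c^\infty(\mathbb R^2\setminus\{0\})$.

Take $\psi(w)=\theta(|w|^{1/2})-\theta(|2w|^{1/2})$, and let $R$ run through $2^{\mathbb Z}$. The sum $\sum_RF_R^\sharp$ telescopes and converges to $K$ in the sense of distributions.

Fix $(k,\tau)$. The parameters in Proposition 5(a) at scale $R$ are
$$|\tau_R|=\frac{|\tau|}{|\gamma|}\,R^{1+p/2},\qquad E_R=\frac{(2k+n)|a\tau|}{\gamma^2}\,R^{1+p}.$$
Since $p\ne-1,-2$, both are geometric progressions with fixed ratios different from $1$. The number of $R$ for which either lies in $[1/A,A]$ is therefore bounded independently of $(k,\tau)$. Apply Proposition 5(b) to those $R$, and Proposition 5(a) to all the others. If $\nu\le n+1/q$ and $M>\nu$, we obtain
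$$\sum_R|m[F_R](k,\tau)|\lesssim\sup_{R^\gamma\ge c}R^{\gamma(\nu-n-1/q)}+\sum_{R^\gamma\ge c}R^{\gamma(\nu-M)}\lesssim1 .$$
By Lemma 3, the partial sums of $\sum_RT_{F_R^\sharp}$ are uniformly bounded on $L^2$. Pairing with test functions and passing to the limit gives $\|T_K\|<\infty$. ∎

## 5. Necessity in Theorem 1

It remains to show that a bounded operator controls each of its single-scale pieces.

**Lemma 6.** *Let $\varphi\in C_c^\infty(\mathbb H)$ and $\varphi_s(x,t)=\varphi(x/s,t/s^2)$. Then $\|T_{\varphi_sK}\|\lesssim_\varphi\|T_K\|$ for every distribution $K$ and every $s>0$.*

*Proof.* By dilation we may take $s=1$. Write $X,Y,Z$ for points of $\mathbb H$. Choose $v\in C_c^\infty(\mathbb H)$ with $\int v=1$, and set $\Psi(X,Y)=\varphi(XY^{-1})v(Y)$. Then $\Psi\in C_c^\infty(\mathbb H\times\mathbb H)$ and
$$\varphi(XY^{-1})=\int\Psi(XZ,YZ)\,dZ .$$
Expand $\Psi$ in a Fourier series on a large cube, and multiply by cutoffs in $X$ and in $Y$. This gives $\Psi(X,Y)=\sum_lc_lu_l(X)v_l(Y)$, with convergence in $C_c^\infty$, with $\sum|c_l|<\infty$, and with $\|u_l\|_2=\|v_l\|_2=1$.

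The Schwartz kernel of $T_{\varphi K}$ is that of $T_K$ multiplied by $\varphi(XY^{-1})$. Hence, for test functions $f$ and $h$,
$$\Big|\int h\,T_{\varphi K}f\Big|\le\sum_l|c_l|\,\|T_K\|\int\|u_l(\cdot\,Z)h\|_2\,\|v_l(\cdot\,Z)f\|_2\,dZ\le\sum_l|c_l|\,\|T_K\|\,\|h\|_2\|f\|_2 .$$
The last step uses the Cauchy–Schwarz inequality in $Z$ and Fubini's theorem. ∎

Now take $\eta$ from Proposition 5(c), and use (7) with $\psi(w)=\eta(w)|w|^{n+1-\gamma\nu}/\chi(0)$. Then $\eta_R=\eta+O(\lambda^{-1/\beta})$ in $C_c^\infty$. By Proposition 5(b), replacing $\eta_R$ by $\eta$ changes $m[\eta_Re^{i\lambda\phi}]$ by $O(\lambda^{-n-1/q-1/\beta})$.

Since $F_R^\sharp=(\psi^\sharp)_{\sqrt R}\,K$, Lemma 6, Lemma 3 and Proposition 5(c) give
$$\|T_K\|\gtrsim\|T_{F_R^\sharp}\|=\sup|m[F_R]|\gtrsim\lambda^{\nu-n-1/q}$$
along a sequence $\lambda\to\infty$. So boundedness forces $\nu\le n+1/q$. This completes the proof of Theorem 1. ∎

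Because $\psi^\sharp$ vanishes near the origin, this necessity argument applies to every distribution that agrees with $K$ away from the origin.

## 6. Proof of Theorem 2

Here $K=L_{\alpha,\beta}$ with $\beta\in\{1,2\}$. We keep the notation of §4.

**Sufficiency.** It is enough to prove $|m[f_\lambda]|\lesssim\lambda^{-n}$, uniformly for radial $\eta$ in bounded sets. Indeed, (7) then gives $\|T_{F_R^\sharp}\|\lesssim R^{\gamma(\nu-n)}$, which is summable over dyadic $R$ with $R^\gamma\ge c$ when $\nu<n$.

For $\beta=1$, the bound is immediate from (5).

For $\beta=2$ we have $\phi(w)=|w|$. Writing $\eta$ as a function of $r=|w|$,
$$\widehat{f_\lambda}(\lambda\xi)=2\pi\int_0^\infty\eta(r)e^{i\lambda r}J_0(\lambda r|\xi|)\,r\,dr .$$
Use the standard formula $J_0(s)=\sqrt{2/(\pi s)}\cos(s-\pi/4)+O(s^{-3/2})$, and estimate the main terms either trivially or by one integration by parts. This gives
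$$|\widehat{f_\lambda}(\lambda\xi)|\lesssim\lambda^{-1/2}\big(1+\lambda\big||\xi|^2-1\big|\big)^{-1},\qquad\xi\in\Omega .$$
For every real $y$ we have $|\sigma^2-y|\ge(|\sigma|-\sqrt{y_+})^2$, where $y_+=\max(y,0)$. Hence $\int(1+\lambda|\sigma^2-y|)^{-1}d\sigma\le2\pi\lambda^{-1/2}$. Taking $y=1-\tau^2$ and using (4), we get $|m[f_\lambda]|\lesssim\lambda^{-n}$.

**Necessity.** Let $\nu\ge n$ and $K_N=\theta(\rho/N)K$. Put
$$e_1(x,t)=e^{-ix_1},\qquad e_2(x,t)=e^{-it-|a||x|^2}.$$
Then
$$\Big|\int K_Ne_\beta\Big|\le\|T_{K_N}\|\lesssim\|T_K\|. \tag{8}$$
The second inequality is Lemma 6. For $\beta=1$, the first follows from (3) at $\tau=0$, where $W_0$ is Euclidean convolution. For $\beta=2$, the integral equals the multiplier (1) of $K_N$ at $(k,\tau)=(0,1)$, because $\int e^{(i\sigma-|a|)|x|^2}dx=\pi^n(|a|-i\sigma)^{-n}$. So Lemma 3 applies.

We claim that, with $r=\rho^\beta$,
$$\int K_Ne_\beta=\int_0^\infty\theta(r^{1/\beta}/N)\,\chi(r^{-1/\beta})\,r^{\nu-n-1}H(r)\,dr, \tag{9}$$
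where $H$ is locally bounded and $H(r)=c_1+c_2e^{2ir}+o(1)$ as $r\to\infty$, with $c_1\ne0$.

For $\beta=1$, polar coordinates give
$$H(r)=r^n\int_{\{\rho=1\}}e^{ir(1-x_1)}d\omega,$$
where $d\omega$ is a smooth positive density. On this $2n$-dimensional surface, the only critical points of $x_1$ are $(\pm1,0,\dots,0)$. They are nondegenerate, since nearby
$$x_1=\pm\big(1-\tfrac12|x'|^2-\tfrac14t^2+\cdots\big),\qquad x'=(x_2,\dots,x_{2n}).$$
The claim follows from a partition of unity, (S) and integration by parts.

For $\beta=2$, the substitution $t=\pm\sqrt{r^2-|x|^4}$ gives
$$H(r)=\sum_\pm\int_{|x|^2<r}e^{i(r\mp\sqrt{r^2-|x|^4})}\frac{e^{-|a||x|^2}}{\sqrt{1-|x|^4/r^2}}\,dx .$$
The region $|x|^2>r/2$ contributes $O(r^ne^{-|a|r/2})$. Dominated convergence on the rest gives $H(r)=(\pi/|a|)^n(1+e^{2ir})+o(1)$. This proves the claim.

Finally, since $\nu\ge n$,
$$I_N=\int_1^\infty\theta(r^{1/\beta}/N)\,r^{\nu-n-1}dr\longrightarrow\infty .$$
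By integration by parts, the same integral with an extra factor $e^{2ir}$ is $O\big(1+\int_1^{CN^\beta}r^{\nu-n-2}dr\big)=o(I_N)$. So (9) equals $(c_1\chi(0)+o(1))I_N$, and (8) shows that $T_K$ is unbounded. ∎
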